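\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\VW}{\operatorname{VW}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The optimal Vafa--Witten bound]{The optimal Vafa--Witten bound\\
for an open set of metrics on the sphere}
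\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every metric $g$ in an open set of metrics on the sphere, we compute the
supremum of the first Dirac eigenvalue over all metrics larger than $g$, and
its supremum over all twistings of the Dirac operator of $g$. Both equal half
the least trace-norm dilation of a map of non-zero degree to the round sphere.
In this set, a metric is eigenvalue-extremal exactly when an explicit $3$-form
vanishes. In particular, each strictly convex Euclidean hypersurface yields an
extremal metric, and all nearly round metrics on the $2$-sphere are extremal.
\end{abstract}

\maketitle

\section{Introduction}

C. Vafa and E. Witten discovered in \cite{vw} that, on a closed spin manifold,
no gauge field can push the spectrum of the Dirac operator arbitrarily far from
zero. H. Baum \cite{baum} turned their method into an explicit bound, and
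M. Herzlich \cite{herzlich} made it sharp on the round sphere $(\SM^n,b)$: no
metric $g\geq b$ has a larger first eigenvalue than $b$. He deduced M. Llarull's
theorem on scalar curvature \cite{llarull}, and asked which other metrics are
eigenvalue-extremal in this sense. The question was taken up for complex
projective spaces by H. Davaux and M. Min-Oo \cite{dm}, and for symmetric spaces
by S. Goette \cite{goette}. C. B\"ar \cite{baer} extended Herzlich's bound to all
spin manifolds with a map of non-zero degree to the sphere and, in even
dimensions, to other targets such as boundaries of convex domains.

Extremality for scalar curvature does not depend on symmetry: it holds on an
open set of metrics on the sphere \cite{gs}. The aim of this paper is to find
what corresponds to this for eigenvalues. Write $\lambda_1(A)$ for the least
modulus of an eigenvalue of $A$, and $\lambda_1(g)=\lambda_1(D_g)$. The best
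constants in the problems of Herzlich and of Vafa and Witten are
\[ \Lambda(g)=\sup_{g'\geq g}\lambda_1(g'),\qquad
   \VW(g)=\sup_E\lambda_1(D_{g,E}), \]
where $E$ runs over all Hermitian bundles with metric connection. We call $g$
{\sl extremal} if $\Lambda(g)=\lambda_1(g)$. For a map $f$ to $(\SM^n,b)$, let
$|df|_1$ be the sum of the singular values of $df$, and put
\[ \tau(g)=\inf\,\{\,\max|df|_1\ :\ f\text{ smooth},\ \deg f\neq0\,\}. \]
The Vafa--Witten method bounds $\Lambda$ and $\VW$ by $\tau/2$. Our main result
is that it loses nothing on a whole open set of metrics. All metrics are smooth,
$n\geq2$, and strictly convex means that all principal curvatures are positive.

\begin{theo}\label{t1}
There is a set $\cU$ of metrics on $\SM^n$, open in the $C^\alpha$ topology for
every $\alpha\in\,]0,1[$, with the following properties.
\begin{enumerate}
\item It contains $H^2g_N$ for every closed strictly convex hypersurface $N$ of
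$\RM^{n+1}$, with induced metric $g_N$ and mean curvature $H$. In particular it
contains $b$.
\item For every $g$ in $\cU$,
\[ \Lambda(g)=\VW(g)=\tfrac12\,\tau(g), \]
and $\tau(g)$ is attained by a diffeomorphism $f$ with $|df|_1$ constant.
Connections on the trivial line bundle suffice to approach $\VW(g)$.
\end{enumerate}
\end{theo}

The set $\cU$ and the map $f$ are described in Section 4. As an example, the
Berger metric on $\SM^3$ with fibres of length $2\pi\ell$ belongs to $\cU$ for
$\frac12<\ell<\frac52$, and then $\Lambda=\VW=1+\frac1{2\ell}$.

One can also decide when the suprema are attained. Let $U$ be the isometric
factor in the polar decomposition of $df$, seen as a $1$-form
$(U^0,\dots,U^n)$ with values in $\RM^{n+1}$, and set
\[ \Theta=\tfrac14\sum_a U^a\wedge dU^a . \]

\begin{theo}\label{t2}
For $g$ in $\cU$, the following are equivalent:
\begin{enumerate}
\item $g$ is extremal;
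\item if $(M^n,g')$ is a closed connected spin manifold with
$\lambda_1(D_{g',E})\geq\lambda_1(g)$ for some $E$, then every smooth
$1$-Lipschitz map $(M,g')\to(\SM^n,g)$ of non-zero degree is an isometry;
\item $\Theta=0$.
\end{enumerate}
These conditions hold for all the metrics $H^2g_N$, and for all metrics in $\cU$
if $n=2$. If $n\geq3$, they fail on a dense subset of $\cU$.
\end{theo}

Herzlich's proof of Llarull's theorem combines extremality with equality in
Th. Friedrich's estimate \cite{friedrich}, that is, with the existence of a real
Killing spinor. Our method shows that these two properties meet only in constant
curvature.

\begin{theo}\label{t3}
A closed connected spin manifold of positive scalar curvature which carries a
real Killing spinor and is extremal has constant sectional curvature.
\end{theo}

The main work lies in the lower bound in Theorem \ref{t1}. The Euler--Lagrange
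equations for $\tau$ imply that the Killing spinors of the round sphere,
transported by $U$ and rescaled, are eigenspinors of $D_g+\Theta$. The term
$\Theta$ is then produced by a uniformly small but rapidly oscillating change of
the metric, or by an oscillating magnetic field. Finally, the spectral gap of
$D_g+\Theta$ makes the Euler--Lagrange equations non-degenerate, so that they can
be solved for all nearby metrics.

\medskip

{\flushleft\it Origin of the ideas}. The upper bound of Section 3 is the argument
of \cite{vw,herzlich}, in the form given to it in \cite{baer}, where the trace
norm appears; see also \cite{shi}. Lemma \ref{convex} rests on a theorem of
O. Hijazi and S. Montiel \cite{hm}, whose proof we recall. Together, these two
known results already imply that $H^2g_N$ is extremal. The effects used in Lemma
\ref{flex} have been observed in other settings: a second-order shift of the
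spectrum under a change of metric on the $3$-torus in \cite{dlv}, and a mass term
created by magnetic fluctuations in \cite{bal}.

\section{Background material}

For an elliptic operator $A$ of first order on a closed manifold, let
\[ \lambda_j(A)=\inf_{\dim V=j}\ \sup_{\psi\in V\setminus0}\|A\psi\|/\|\psi\| . \]
If $A$ is self-adjoint, these are the moduli of its eigenvalues. Because of the
estimate $\|\psi\|_{H^1}\leq C(\|A\psi\|+\|\psi\|)$, {\sl each $\lambda_j$ is
continuous under uniform convergence of the coefficients of $A$ and of the volume
density}. No control of their derivatives is needed.

Forms act on spinors by Clifford multiplication, with $X\cdot X=-|X|^2$. Real
forms of degree $3$ or $4$ are Hermitian, and those of degree $1$, $2$ or $5$ are
skew-Hermitian. The spinor bundles of two metrics are identified as in \cite{bg},
through the positive symmetric map that carries the orthonormal frames of one to
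those of the other. In the trivialization given by an orthonormal frame $(e_i)$,
with dual frame $(e^i)$,
\begin{equation}\label{local}
D_g=\sum_i e_i\cdot\bigl(\partial_{e_i}+\tfrac12\Div e_i\bigr)
-\tfrac14\sum_i (e^i\wedge de^i)\cdot\ .
\end{equation}
Indeed, with $\omega_{ijk}=g(\nabla_{e_i}e_j,e_k)$, the term of order zero in
$D_g$ is $\frac14\sum\omega_{ijk}\,e_i\cdot e_j\cdot e_k$. Repeated indices give
the divergences, and
$\sum e^k\wedge de^k=-\sum\omega_{ijk}\,e^i\wedge e^j\wedge e^k$.

Let $\Sigma$ be the spinor bundle of $(\SM^n,b)$. Each of the two spaces of
Killing spinors
\[ \cK_\pm=\{\psi\ :\ \nabla_X\psi=\mp\tfrac12X\cdot\psi\} \]
gives a unitary trivialization of $\Sigma$. The eigenvalues of $D_b$ are
$\pm(\frac n2+k)$ for integers $k\geq0$, and $\cK_\pm$ are the eigenspaces for
$k=0$. We put $\cK=\cK_+\oplus\cK_-$ and $d=\dim\cK=2^{[n/2]+1}$. A general
reference on Killing spinors is \cite{bfgk}.

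\section{The proof: upper bound}

\begin{lemm}\label{upper}
Let $(M^n,g)$ be a closed connected spin manifold, $E$ a Hermitian bundle with
metric connection, $f:M\to\SM^n$ a smooth map of non-zero degree, and
$t=\max|df|_1$. Then $\lambda_1(D_{g,E})\leq t/2$.

In case of equality, $|df|_1$ is constant, and there is a harmonic spinor
$\Psi\neq0$ with coefficients in $E\otimes f^*\Sigma$ such that $L\Psi=t\Psi$ or
$L\Psi=-t\Psi$, where $L=\sum_i e_i\cdot\otimes\,df(e_i)\cdot\,$.
\end{lemm}

\begin{proof}
Twist $D_{g,E}$ by the pull-back of the connection $\nabla_X+sX\cdot$ on
$\Sigma$. This gives operators $D^s=D^0+sL$, and $D^{\pm1/2}$ are unitarily
equivalent to sums of copies of $D_{g,E}$. In orthonormal bases with
$df(e_i)=p_i\eps_i$ and $p_i\geq0$, one has $L=\sum p_iJ_i$, where the
$J_i=e_i\cdot\otimes\,\eps_i\cdot$ are commuting Hermitian involutions. Hence
$|L|\leq|df|_1$.

If $n$ is even, the indices of the two parts of $D^0$ with coefficients in
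$E\otimes f^*\Sigma^\pm$ differ by $\pm2\operatorname{rk}E\,\deg f$. If $n$ is
odd, the spectral flow of $(D^s)_{|s|\leq1/2}$ is
$\pm\operatorname{rk}E\,\deg f$. See \cite{herzlich,baer} for trivial $E$. In
general only the rank of $E$ enters the index formula, since $\mathrm{ch}(E)$ is
multiplied by a class of top degree pulled back from $\SM^n$. In both cases
$D^s\Psi=0$ for some $\Psi\neq0$ and some $|s|\leq\frac12$, say with $s\geq0$.
Then
\[ \lambda_1(D_{g,E})\|\Psi\|\leq\|D^{1/2}\Psi\|=(\tfrac12-s)\|L\Psi\|
\leq\tfrac t2\|\Psi\| . \]

Equality forces $s=0$, $L^2\Psi=t^2\Psi$ and $(D^{1/2})^2\Psi=\frac{t^2}4\Psi$.
By unique continuation $\Psi$ is non-zero on a dense set, so $|df|_1=t$
everywhere. As $L\Psi=2D^{1/2}\Psi$, we get
$D^0L\Psi=2(D^{1/2})^2\Psi-\frac12L^2\Psi=0$. One of the spinors $t\Psi\pm L\Psi$
has the required properties.
\end{proof}

Enlarging the metric does not increase $|df|_1$. Therefore
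\begin{equation}\label{up}
\Lambda(g)\leq\tfrac12\tau(g),\qquad \VW(g)\leq\tfrac12\tau(g).
\end{equation}

\section{The proof: lower bound}

We first show that any $3$-form can be added to the Dirac operator at no cost.

\begin{lemm}\label{flex}
For every real $3$-form $\Theta$ on a closed spin manifold $(M,g)$,
\[ \Lambda(g)\geq\lambda_1(D_g+\Theta),\qquad
\sup_{\beta\in\Omega^1(M,\RM)}\lambda_1(D_g+i\beta)\geq\lambda_1(D_g+\Theta). \]
\end{lemm}

\begin{proof}
We may assume $n\geq3$. Use a partition of unity made of squares, and write each
local coefficient of $\Theta$ as a difference of two positive functions. Then
$\Theta$ becomes a finite sum of forms
$\theta=\pm\phi^2\,dx^1\wedge dx^2\wedge dx^3$, each with $\phi$ smooth and
compactly supported in some chart. We remove these terms one at a time.

Given $\theta$ and the current metric, the Gram--Schmidt process yields an
orthonormal frame on the chart with $e^1=dx^1/|dx^1|$ and
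\[ \theta=\pm a^2\,dx^1\wedge e^2\wedge e^3, \]
where $a$ is smooth with compact support. Let $\eta>0$ be small and $s=kx^1$,
with $k$ a constant of order $\eta^{-2}$. For operators, $O(\eta)$ means an
operator of order at most one whose coefficients are uniformly $O(\eta)$.

\smallskip

{\sl Changing the metric.} Replace $\zeta=e^2+ie^3$ by
\[ \zeta_\eta=\cosh(\eta a)\,\zeta+\sinh(\eta a)\,e^{is}\,\bar\zeta \]
and keep the other $e^j$. This defines a metric $g_\eta=g+O(\eta)$ on $M$ with the
same volume form. The two new frame vectors are combinations of $e_2$ and $e_3$,
which annihilate $s$. So the frame vectors and their divergences change by
$O(\eta)$. Moreover
\[ \operatorname{Re}(\bar\zeta_\eta\wedge d\zeta_\eta)
=\operatorname{Re}(\bar\zeta\wedge d\zeta)
-2k\sinh^2(\eta a)\,dx^1\wedge e^2\wedge e^3+O(\eta), \]
because the only large term in $d\zeta_\eta$ is
$ik\sinh(\eta a)e^{is}dx^1\wedge\bar\zeta$, and $\bar\zeta\wedge\bar\zeta=0$.
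With $k=\pm2\eta^{-2}$, formula \eqref{local} gives
$D_{g_\eta}=D_g+\theta+O(\eta)$. Hence, for any $3$-form $\Theta'$,
\[ \lambda_1(D_{g_\eta}+\Theta')\longrightarrow\lambda_1(D_g+\theta+\Theta')
\quad\text{as }\eta\to0. \]
Let $\delta>0$. After finitely many such steps we reach a metric
$g'\geq(1-\delta)^2g$ with $\lambda_1(g')\geq\lambda_1(D_g+\Theta)-\delta$.
Rescaling $g'$ and letting $\delta\to0$ proves the first inequality.

\smallskip

{\sl Changing the connection.} Let $A$ be $D_g$ plus any term of order zero. Put
$\gamma=\cos s\,e_2+\sin s\,e_3$ and $\gamma'=-\sin s\,e_2+\cos s\,e_3$, so that
$\gamma\cdot\gamma'=e_2\cdot e_3$, and set
\[ G=1+i\eta a\,e_1\cdot\gamma',\qquad
\beta=-k\eta a\,|dx^1|\,\gamma^\flat . \]
Then $\sum e_j\cdot\nabla_{e_j}G=-i\beta+O(\eta)$, and
\begin{align*}
G(A+i\beta)G&=A+iG\beta\,(G-1)+O(\eta)\\
&=A-k\eta^2a^2\,dx^1\wedge e^2\wedge e^3+O(\eta).
\end{align*}
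Take $k=\mp\eta^{-2}$. Since $G\to1$ uniformly,
$\lambda_1(A+i\beta)\to\lambda_1(A+\theta)$. Iterating this step proves the second
inequality.
\end{proof}

We now describe the metrics to which this will be applied. Unless otherwise
stated, tensor operations on $\SM^n$ refer to $b$, and $(\eps_i)$ is a
$b$-orthonormal frame. A field $P$ of positive symmetric endomorphisms of
$T\SM^n$ is called {\sl balanced} if, for some function $\rho>0$,
\[ \tr P=n,\qquad \Div(\rho P)=0 . \]
To it we attach a metric and an operator on $\Sigma$:
\[ g_P=b(P^{-1}\cdot,P^{-1}\cdot),\qquad
D_P=\sum_i\eps_i\cdot\nabla_{P\eps_i}. \]
The singular values of the identity map $(\SM^n,g_P)\to(\SM^n,b)$ are the
eigenvalues $p_i$ of $P$. For this map,
\[ |df|_1=n,\qquad U=P^{-1},\qquad
\Theta=\Theta_P:=\tfrac14\la P^{-1}\wedge d^\nabla P^{-1}\ra . \]
The condition $\Div(\rho P)=0$ says that $D_P$ is self-adjoint in
$L^2(\rho\vol_b)$. The condition $\tr P=n$ gives $D_P=\pm\frac n2$ on $\cK_\pm$.

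\begin{lemm}\label{conj}
Define $\mu>0$ by $\rho\vol_b=\mu^2\vol_{g_P}$. Then
$\mu D_P\mu^{-1}=D_{g_P}+\Theta_P$. The same holds after twisting both sides by
any bundle.
\end{lemm}

\begin{proof}
Use the frame $e_i=P\eps_i$, and put $\omega_{jk}=b(\nabla\eps_j,\eps_k)$. By
\eqref{local}, the difference $\mu D_P\mu^{-1}-D_{g_P}$ is the sum of a real
$1$-form and of the $3$-form
\[ \tfrac14\sum_k e^k\wedge\Bigl(de^k+\sum_j\omega_{jk}\wedge e^j\Bigr). \]
This $3$-form is $\Theta_P$, since $P^{-1}=\sum e^j\otimes\eps_j$. Both operators
are self-adjoint in $L^2(\vol_{g_P})$, so the $1$-form, which is skew-Hermitian,
vanishes. Twisting adds the same term to both sides.
\end{proof}

A balanced $P$ is called {\sl stable} if $\lambda_{d+1}(D_P)>\frac n2$. In other
words, the only eigenspinors of $D_P$ with eigenvalue in $[-\frac n2,\frac n2]$
are the Killing spinors. We define
\[ \cU=\{\,c\,f^*g_P\ :\ c>0,\ f\text{ a diffeomorphism of }\SM^n,\
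P\text{ stable}\,\}. \]
The diffeomorphism $f$ here is the one meant in the introduction. For stable $P$,
Lemmas \ref{flex} and \ref{conj} and the bound \eqref{up} give
\[ \tfrac n2=\lambda_1(D_P)=\lambda_1(D_{g_P}+\Theta_P)\leq\Lambda(g_P)
\leq\tfrac12\tau(g_P)\leq\tfrac n2, \]
and likewise with $\VW$ in place of $\Lambda$. By invariance under scaling and
diffeomorphisms, this proves part (2) of Theorem \ref{t1}. Part (1) is contained
in the next lemma.

\begin{lemm}\label{convex}
If $N$ is closed and strictly convex, then $H^2g_N$ is isometric to $g_P$ for a
stable $P$ with $\Theta_P=0$.
\end{lemm}

\begin{proof}
Identify $N$ with $\SM^n$ by the Gauss map, and let $h$ be its support function.
Then $B=\nabla^2h+h\Id$ is positive, $g_N=b(B\cdot,B\cdot)$ and
$H=\frac1n\tr B^{-1}$. One has $d^\nabla B=0$, so the cofactor tensor
$(\det B)B^{-1}$ is divergence-free. Thus $P=(HB)^{-1}$ is balanced, with
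$\rho=H\det B$, and $g_P=H^2g_N$. Since $d^\nabla(HB)=dH\wedge B$ and
$\la B\wedge B\ra=0$, we have $\Theta_P=0$.

By Lemma \ref{conj} and conformal covariance, the eigenvalue problem for $D_P$ is
equivalent to $D_{g_N}\phi=\lambda H\phi$. We now follow \cite{hm}. Let
$\mathbf D$ be the boundary Dirac operator on the restriction to $N$ of the spinor
bundle of $\RM^{n+1}$. It is $D_{g_N}$ for even $n$ and $D_{g_N}\oplus-D_{g_N}$
for odd $n$. It anticommutes with the involution $i\nu\cdot$, where $\nu$ is the
unit normal, and we write $\phi=\phi_++\phi_-$ accordingly.

Let $\mathbf D\phi=\lambda H\phi$ with $0\leq\lambda\leq\frac n2$ and, say,
$\phi_+\neq0$. Then $\mathbf D\phi_\pm=\lambda H\phi_\mp$, whence
$\lambda\int H|\phi_+|^2=\lambda\int H|\phi_-|^2$. There is a harmonic spinor
$\Phi$ on the enclosed domain with $\Phi_+=\phi_+$ on $N$, and the spinorial
Reilly formula gives (see \cite{hm} for both facts)
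\begin{align*}
\int|\nabla\Phi|^2&=\int_N\la\mathbf D\Phi,\Phi\ra-\tfrac n2H|\Phi|^2\\
&=-\int_NH\Bigl(\lambda|\phi_--\Phi_-|^2
+(\tfrac n2-\lambda)\bigl(|\phi_+|^2+|\Phi_-|^2\bigr)\Bigr).
\end{align*}
So $\lambda=\frac n2$ and $\phi$ is the restriction of a constant spinor. Negative
$\lambda$ are reduced to positive ones by $i\nu\cdot$. Counting dimensions in each
parity, $D_P$ has at most $d$ eigenvalues in $[-\frac n2,\frac n2]$.
\end{proof}

There is also a pointwise criterion for stability.

\begin{lemm}\label{pinch}
A balanced $P$ with $\sum_i(p_i-1)^2<\frac n{n^2-1}$ everywhere is stable.
\end{lemm}

\begin{proof}
Let $T_X\psi=\nabla_X\psi+\frac1nX\cdot D_b\psi$ be the twistor operator. The
Lichnerowicz formula reads
$\|T\psi\|^2=\frac{n-1}n(\|D_b\psi\|^2-\frac{n^2}4\|\psi\|^2)$. As $P-\Id$ is
trace-free, $(D_P-D_b)\psi=\sum(p_i-1)\,\eps_i\cdot T_{\eps_i}\psi$ in an
eigenbasis of $P$.

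Suppose $D_P\psi=\lambda\psi$ with $|\lambda|\leq\frac n2$, and let $\psi_k$ be
the component of $\psi$ on which $|D_b|=\frac n2+k$. With norms taken in
$L^2(\vol_b)$, there is $q<1$ such that
\[ \sum_k k^2\|\psi_k\|^2\leq\|(D_b-\lambda)\psi\|^2
\leq q\sum_k\frac{k(k+n)}{n+1}\|\psi_k\|^2\leq q\sum_k k^2\|\psi_k\|^2 . \]
Hence $\psi\in\cK$.
\end{proof}

{\flushleft\sl Remark}. If $K$ is the unit Hopf field on $\SM^3$, then
$K\otimes K$ is divergence-free. The Berger metric is therefore
$(\frac{3\ell}{1+2\ell})^2g_P$, for a balanced $P$ with eigenvalues
$\frac3{1+2\ell}(1,\ell,\ell)$. Lemma \ref{pinch} applies when
$\frac12<\ell<\frac52$, which gives the example of the introduction.

\section{The proof: openness}

Fix a stable $P$. In this section integrals and $L^2$ products $(\cdot,\cdot)$
refer to $\rho\vol_b$, unless another measure is written. For a vector field $v$,
let $f_v(x)=(x+v)/|x+v|$, and put
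\[ \omega=\sum_i\eps_i\wedge\nabla_{P\eps_i}v . \]
Let $(\eps_i)$ be an eigenbasis of $P$ at a point, and $a=\nabla v\circ P$. Up to
terms of third order in $(v,\nabla v)$, the Gram matrix of the vectors
$df_v(P\eps_i)$ is
\[ (1-|v|^2)\bigl((P+a)^*(P+a)+Pv\otimes Pv\bigr). \]
Maximizing $\tr(O(P+a))$ over orthogonal $O$ gives, to the same order,
$|P+a|_1=n+\tr a+\frac12\sum_{i<j}(a_{ij}-a_{ji})^2/(p_i+p_j)$. Hence, for the
metric $g_P$,
\[ |df_v|_1=n+\la P,\nabla v\ra
+\frac12\Bigl(\sum_{i<j}\frac{\omega_{ij}^2}{p_i+p_j}+\la Pv,v\ra-n|v|^2\Bigr)
+\cdots \]
The linear term shows that $\Div(\rho P)=0$ is exactly the condition for the
identity to be a critical point of $f\mapsto\int|df|_1$. The Hessian there is
\[ Q_P(v)=\int\sum_{i<j}\frac{\omega_{ij}^2}{p_i+p_j}+\la Pv,v\ra-n|v|^2 . \]

\begin{lemm}\label{hess}
If $\la P,\nabla v\ra=0$, then $Q_P(v)\geq0$, with equality only if $v$ is a
Killing field of $b$.
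\end{lemm}

\begin{proof}
We view forms as sections of $\End\Sigma$, with the Hilbert--Schmidt norm
normalized by $|\Id|=1$. On this bundle, define
\[ \cD\phi=\sum_i\eps_i\cdot\nabla_{P\eps_i}\phi,\qquad
S\phi=-\sum_i p_i\,\eps_i\cdot\phi\cdot\eps_i,\qquad A_\pm=\cD\pm\tfrac12S . \]
For $\psi\in\cK_\pm$ one has $D_P(\phi\psi)=(A_\pm\phi)\psi$. So each of $A_\pm$
is unitarily equivalent to a sum of copies of $D_P$, and has no spectrum in
$]-\frac n2,\frac n2[$.

The maps $\phi\mapsto-\eps_i\cdot\phi\cdot\eps_i$ are commuting Hermitian
involutions. Thus $m=n-S$ satisfies $0\leq m\leq2n$, and its kernel consists of
the scalars. It equals $2(n-p_i)$ on $\eps_i$, and $2(p_i+p_j)$ on
$\eps_i\cdot\eps_j$ for $i\neq j$. Since $\cD v=\omega-\la P,\nabla v\ra=\omega$,
\[ \tfrac12Q_P(v)=(m^{-1}\cD v,\cD v)-\tfrac14(mv,v), \]
where $m$ is inverted on the orthogonal complement of the scalars. For any smooth
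decomposition $v=\phi+\chi$, put $w=\cD v+\frac m2(\chi-\phi)$. Expanding, and
using $A_\pm\mp\frac n2=\cD\mp\frac m2$, one finds
\begin{equation}\label{split}
\tfrac12Q_P(v)=\bigl((A_+-\tfrac n2)\phi,\phi\bigr)
-\bigl((A_-+\tfrac n2)\chi,\chi\bigr)+(m^{-1}w,w).
\end{equation}

Let $\Pi_+$ be the positive spectral projection of $A_+$, and $\Pi_-$ the negative
spectral projection of $A_-$. As $A_+$ and $A_-$ have the same principal symbol,
$\Pi_++\Pi_-$ is a self-adjoint pseudodifferential operator with principal symbol
$1$. An element $\xi$ of its kernel is annihilated by both projections, so
\[ (S\xi,\xi)=(A_+\xi,\xi)-(A_-\xi,\xi)\leq-n\|\xi\|^2 . \]
Then $m\xi=2n\xi$, and $\xi$ is pointwise orthogonal to vectors. It follows that
$v$ lies in the range of $\Pi_++\Pi_-$. We may therefore choose $\phi$ and $\chi$
smooth, in the ranges of $\Pi_+$ and $\Pi_-$ respectively. The three
contributions to \eqref{split} are then non-negative.

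If $Q_P(v)=0$, then $A_+\phi=\frac n2\phi$ and $A_-\chi=-\frac n2\chi$. By
stability, $\phi$ preserves $\cK_+$ and $\chi$ preserves $\cK_-$. This property
does not involve $P$, so the equations $\cD\phi=\frac m2\phi$ and
$\cD\chi=-\frac m2\chi$ also hold with $P$ replaced by $\Id$. For that choice,
$\cD v=\frac m2(\phi-\chi)$ has no scalar part. Hence $\Div v=0$, and
\eqref{split} gives $Q_{\Id}(v)=0$. For divergence-free $v$, the Bochner formula
gives
\[ Q_{\Id}(v)=\int\bigl(\tfrac12|dv^\flat|^2-(n-1)|v|^2\bigr)\vol_b
=\int|\operatorname{sym}\nabla v|^2\vol_b . \]
So $v$ is a Killing field.
\end{proof}

For a metric $g$ near $g_P$, put $\cE(v,\sigma)=\int|df_v|_1\,\sigma\vol_b$, with
$|df_v|_1$ computed for $g$. We look for a small $v$, a function $\sigma$ near
$\rho$, and a constant $t$ near $n$, such that
\begin{equation}\label{EL}
\partial_v\cE=0,\qquad |df_v|_1=t .
\end{equation}
We normalize $v$ to be orthogonal to the Killing fields in $L^2(\vol_b)$, and
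$\sigma$ by $\int\sigma\vol_b=\int\rho\vol_b$. We regard $\partial_v\cE$ as a
vector-valued distribution by means of $(\cdot,\cdot)$. The left-hand sides of
\eqref{EL} then define a smooth map of
$(g,v,\sigma)\in C^\alpha\times C^{1+\alpha}\times C^\alpha$ into
$C^{\alpha-1}\times C^\alpha$, where $C^{\alpha-1}$ is the H\"older--Zygmund space
of negative order.

Write $\sigma=(1+u)\rho$ and $Q_P(v)=(Jv,v)$ with $J$ self-adjoint. The
linearization at $(g_P,0,\rho)$ is the formally self-adjoint operator
\[ \mathcal A(v,u)=\bigl(Jv-P\nabla u,\ \la P,\nabla v\ra\bigr). \]
The principal symbol of $J$ at $\xi\neq0$ is non-negative, with kernel spanned by
$P\xi$. So $\mathcal A$, like the Stokes system, is elliptic in the sense of
Douglis and Nirenberg. It is therefore Fredholm between the spaces above, its
kernel is smooth, and its range is the annihilator of its kernel
(\cite[\S19.5]{hormander} and \cite[Ch.~13, \S8]{taylor}).

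If $\mathcal A(v,u)=0$, then
$Q_P(v)=(P\nabla u,v)=-(u,\la P,\nabla v\ra)=0$, and $v$ is a Killing field by
Lemma \ref{hess}. Killing fields satisfy $\mathcal A(v,0)=0$, by invariance under
rotations of the target. Hence $u$ is constant, and the kernel consists exactly of
the pairs formed by a Killing field and a constant.

Replace the first equation in \eqref{EL} by $\partial_v\cE=K$, where $K$ is an
unknown Killing field. By the implicit function theorem, there is a locally unique
normalized solution $(v,\sigma,t,K)$, depending smoothly on $g$, for all $g$ that
are $C^\alpha$-close to $g_P$. In fact $K=0$. Indeed, composing $f_v$ with the
flow of $K$ leaves $\cE$ unchanged, and the corresponding variation $z$ of $v$
satisfies $\|z-K\|\leq\frac12\|K\|$ when $v$ is small. Thus $(K,z)=0$ forces
$K=0$.

The solution is smooth when $g$ is. To see this, note that local uniqueness also
holds with $\alpha/2$ in place of $\alpha$. In those weaker norms,
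$R^*(v,\sigma)$ depends continuously on $R\in SO(n+1)$, and it is a normalized
solution of \eqref{EL} for $R^*g$. For $R$ near the identity it is thus the
solution given by the implicit function theorem, which is a smooth function of $R$.
Evaluation at a point shows that $v$ and $\sigma$ are smooth.

Now $f_v$ is a diffeomorphism, and the second equation in \eqref{EL} gives
$(t/n)^2g=f_v^*g_{P'}$ with $\tr P'=n$. Define $\rho'$ by
$\rho'\vol_b=(f_v)_*(\sigma\vol_b)$. The first equation says that the identity is
a critical point of $\int|df|_1\,\rho'\vol_b$ for $g_{P'}$, so $P'$ is balanced.
Finally, $(P',\rho')$ is uniformly close to $(P,\rho)$. Hence
$\lambda_{d+1}(D_{P'})>\frac n2$, and $g\in\cU$. This completes the proof of
Theorem \ref{t1}. \qed

\section{The proof: extremal metrics}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $g=g_P$ with $P$ stable. Let $h:(M,g')\to(\SM^n,g_P)$ be smooth,
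$1$-Lipschitz and of non-zero degree. We claim that {\sl if
$\lambda_1(D_{g',E})\geq\frac n2$, then $h$ is an isometry and $\Theta_P=0$}.

Seen as a map to $(\SM^n,b)$, it has differential $P\circ C$ with $C$ a
contraction. Thus $|dh|_1\leq\tr P=n$, with equality only where $C$ is an
isometry. By Lemma \ref{upper} equality holds everywhere. So $h$ is a Riemannian
covering of $(\SM^n,g_P)$, hence an isometry, and we may take it to be the
identity.

Let $\Psi$ be given by Lemma \ref{upper}. Here $L=\sum p_iJ_i$, with
$J_i=\eps_i\cdot\otimes\,\eps_i\cdot$ and all $p_i>0$. So $\Psi$ takes its values
in the subbundle $V$ on which all the $J_i$ equal one fixed sign. This subbundle
is parallel for the round connection, being an eigenbundle of the parallel
endomorphism $\sum J_i$. By Lemma \ref{conj}, $\Phi=\mu^{-1}\Psi$ satisfies
\[ \sum_i\eps_i\cdot\nabla_{P\eps_i}\Phi=\Theta_P\cdot\Phi , \]
with Clifford multiplication on the first factor. Now $\eps_i\cdot$ commutes with
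$J_i$ and anticommutes with the other $J_l$. If $I$ is a set of indices of odd
cardinality, the $J_l$ that keep their sign on $\eps_I\cdot V$ are therefore
exactly those with $l\in I$. Hence the spaces $\eps_I\cdot V$ are mutually
orthogonal. The left-hand side above involves only $|I|=1$, and the right-hand
side only $|I|=3$. So $\Theta_P$ vanishes wherever $\Phi\neq0$, which is a dense
set. The claim follows.

If (1) holds, then $\lambda_1(g_P)=\Lambda(g_P)=\frac n2$, and the claim applied
to the identity gives (3). If (3) holds, then $\lambda_1(g_P)=\frac n2$ by Lemma
\ref{conj}, and the claim gives (2). Clearly (2) implies (1). Condition (3) is
automatic if $n=2$, and it holds for $H^2g_N$ by Lemma \ref{convex}.

Let $n\geq3$, and choose a Killing field $K$ with
$K^\flat\wedge dK^\flat\not\equiv0$. The positive tensor
$T_1=(1+\frac12|K|^2)\Id+K\otimes K$ is divergence-free. Its inverse is
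proportional to $Z=\Id+\kappa\,K\otimes K$ for a nowhere vanishing function
$\kappa$, and
\[ \la Z\wedge d^\nabla Z\ra=\kappa^2|K|^2\,K^\flat\wedge dK^\flat . \]
Multiplying $Z$ by a function multiplies this form by the square of that function.
Put $T_s=(1-s)\rho P+sT_1$ and $P_s=nT_s/\tr T_s$. Each $P_s$ is balanced, and it
is stable for small $s$. At a suitable point, $\Theta_{P_s}$ is a real-analytic
function of $s\in[0,1]$ which is non-zero at $s=1$. So $g_{P_s}$ is not extremal
for small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The metric is Einstein, so we may assume $n\geq4$ and normalize the scalar
curvature to $n(n-1)$. Then $\lambda_1(g)=\frac n2$. Every eigenspinor for
$\pm\frac n2$ satisfies $\nabla_X\psi=\mp\frac12X\cdot\psi$, has constant length,
and is annihilated by the $2$-forms $W_{ij}=W(e_i,e_j)$ of the Weyl tensor
\cite{friedrich,bfgk}.

Put $\Omega=\sum W_{ij}\wedge W_{ij}$ and $|W|^2=\sum|W_{ij}|^2$. Since
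$W_{ij}\cdot W_{ij}=W_{ij}\wedge W_{ij}-|W_{ij}|^2$, we have
$\Omega\cdot\psi=|W|^2\psi$. The identity
$\sum e_i\cdot\Omega\cdot e_i=(8-n)\Omega$ gives
\[ D_g(\Omega\cdot\psi)=(d\Omega+d^*\Omega)\cdot\psi
\pm\tfrac{n-8}2\,\Omega\cdot\psi . \]
Take the real part of the $L^2$ product with $\psi$. The $5$-form $d\Omega$ does
not contribute, and
\[ \int\la d^*\Omega\cdot\psi,\psi\ra=\pm4\int|W|^2|\psi|^2 . \]
If $W\not\equiv0$, the $3$-form $d^*\Omega$ is thus positive definite on the
eigenspace for $\frac n2$ and negative definite on the eigenspace for $-\frac n2$.
By first-order perturbation theory, $\lambda_1(D_g+s\,d^*\Omega)>\frac n2$ for
small $s>0$. Lemma \ref{flex} shows that $g$ is not extremal. An extremal $g$ is
therefore Einstein with $W=0$, and so has constant curvature.
\end{proof}

\section{Final comments}

Theorem \ref{t1} does not cover all metrics, and its proof uses stability in an
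essential way. Not every balanced tensor is stable. For a left-invariant $P$ on
$\SM^3$, the operator $D_P$ has the eigenvalue $\frac32+p_2+p_3-p_1$, so that
stability fails for the Berger metrics with $\ell\leq\frac12$. (In particular the
constant in Lemma \ref{pinch} is sharp for $n=3$.) Beyond this threshold we do not
know the value of $\Lambda$. Twisting bundles that are not pulled back from the
sphere might give better bounds there.

\begin{quest}
For an arbitrary metric on the sphere, is $\Lambda(g)$ the infimum of the
Vafa--Witten bounds obtained from maps to unitary groups or Grassmannians?
\end{quest}

\begin{quest}
Do Theorems \ref{t1} and \ref{t2} have analogues near the Fubini--Study metric, or
near the other symmetric metrics studied in \cite{goette}?
\end{quest}

\end{document}
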